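\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{bm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\fac}{\operatorname{\mathsf{Fac}}}
\newcommand{\ftors}{\operatorname{\mathsf{f-tors}}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dimvec}{\operatorname{\underline{\mathsf{dim}}}}
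\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tA}{\widetilde{\mathbf{A}}}
\newcommand{\tD}{\widetilde{\mathbf{D}}}
\newcommand{\tE}{\widetilde{\mathbf{E}}}

\begin{document}

\title[Longest maximal green sequences via root systems]{Longest maximal green sequences for tame path algebras via root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kase and Nakashima on the maximal length of maximal green sequences for quivers of type $\tD$ and $\tE$. We show that this length equals the number of positive roots of the associated finite root system plus the largest coefficient of their sum. The proof treats all types and orientations at once and uses no computer.
\end{abstract}

\maketitle

\section{Introduction}

A maximal green sequence is a particular kind of sequence of quiver mutations, which B.~Keller used to produce quantum dilogarithm identities \cite{Ke}. For an acyclic quiver it can be read as a finite maximal chain of torsion classes over the path algebra \cite{BDP,DK}. T.~Br\"ustle, G.~Dupont and M.~P\'erotin proved that a Dynkin or extended Dynkin quiver has only finitely many such sequences, and began the study of their lengths \cite{BDP}.

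\subsection{Lengths of maximal green sequences}
Let $Q$ be an acyclic quiver of Dynkin or extended Dynkin type, and let $\ell(Q)$ be the largest length of a maximal green sequence for $Q$. The smallest length is the number of vertices, and Hermes--Igusa showed that every intermediate length occurs \cite{HI}. So the single number $\ell(Q)$ determines the set of all lengths.

For a Dynkin quiver, $\ell(Q)$ is the number of positive roots. For type $\tA_{a,b}$, Apruzzese--Igusa proved that $\ell(Q)=\binom{a+b}{2}+ab$ \cite{AI}; the case $b=1$ is due to Kase \cite{Ka}. Types $\tD$ and $\tE$ were settled by Kase--Nakashima \cite{KN}. They first show that $\ell(Q)$ is unchanged by sink and source mutations. This takes a case analysis over orientations, with some cases of $\tE_6$ and $\tE_7$ checked by computer. They then find the values for $\tE$ by computer, and the value for $\tD_n$ by classifying the nonsincere modules for one orientation and writing down a longest sequence.

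\subsection{Aim of this paper}
The Dynkin case suggests the following question.

\begin{question}
Can $\ell(Q)$ be expressed, and computed, in terms of a root system when $Q$ is of type $\tD$ or $\tE$?
\end{question}

We answer it, and obtain in this way a new proof of the main theorem of \cite{KN}. For $Q$ of type $\tD_n$ or $\tE_n$, let $\Phi^+$ be the set of positive roots of type $\mathbf{D}_n$ or $\mathbf{E}_n$, respectively. Put $\sigma:=\sum_{\alpha\in\Phi^+}\alpha$, and let $\sigma_b$ be the coefficient of $\sigma$ at the branch vertex $b$ of the Dynkin diagram.

\begin{maintheorem*}
For every quiver $Q$ of type $\tD_n$ $(n\ge4)$ or $\tE_n$ $(n=6,7,8)$, we have
\[
\ell(Q)=\#\Phi^++\sigma_b .
\]
In particular, the following statements hold.
\begin{enumerate}[{\rm (1)}]
\item All orientations of the same diagram have the same value $\ell(Q)$.
\item The values are as follows.
\begin{center}
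\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|c|c|c|}
\hline
$Q$ & $\tD_n$ & $\tE_6$ & $\tE_7$ & $\tE_8$\\
\hline
$\#\Phi^+$ & $n(n-1)$ & $36$ & $63$ & $120$\\
\hline
$\sigma_b$ & $(n-2)(n+1)$ & $42$ & $96$ & $270$\\
\hline
$\ell(Q)$ & $2n^2-2n-2$ & $78$ & $159$ & $390$\\
\hline
\end{tabular}
\end{center}
\end{enumerate}
\end{maintheorem*}

The proof has two halves. Every maximal green sequence passes through a torsion pair whose indecomposable modules give distinct real roots in a simplicial cone that avoids the imaginary roots. An elementary lattice argument shows that such a cone contains at most $\#\Phi^++\sigma_b$ real roots. Conversely, the module whose dimension vector is the highest root generates a torsion pair with exactly this many indecomposable modules, and they can be removed one at a time. We never compare two orientations, apart from passing to $Q^{\rm op}$, and we use no result of \cite{KN}.

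\begin{remark}
Several ideas come from earlier work.
\begin{enumerate}[{\rm (1)}]
\item Kase--Nakashima bound the length in type $\tD_n$ by looking at the place where a sequence passes from preprojective to preinjective summands \cite[Section~9.2]{KN}, and we cut the sequence at such a place too. Happel--Ringel had shown that a tilting module with summands of both kinds gives a representation-finite tilted algebra \cite{HR2}. The module $H$ of Section~\ref{sec:lower} occurs as a summand along the explicit sequence of \cite[Section~9.3]{KN}, which suggested its use here.
\item The basis in Lemma~\ref{lem:dual} is the basis of $c$-vectors. These are known to be real roots \cite{NC,ST}; we include a short proof.
\item The base change in Proposition~\ref{prop:cone} is the inflation of unit forms, which goes back to Ovsienko \cite{O}; see also \cite{BP}.
\item For cluster-tilted algebras of finite type, long maximal green sequences were obtained by ordering the modules over a tilted algebra in \cite[Appendix, with G.~Todorov]{I} and \cite{NI}. Lemma~\ref{lem:chain} follows the same principle.
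\end{enumerate}
\end{remark}

\subsection*{Notations}
The following conventions are in force in the rest of the paper.
\begin{itemize}
\item[1.] $Q$ is a quiver of type $\tD_n$ or $\tE_n$, so it has $n+1$ vertices. $K$ is an algebraically closed field and $A=KQ$. The category $\mod A$ of finite dimensional right modules is identified with that of representations of $Q$.
\item[2.] $\tau$ is the Auslander--Reiten translation, and $P_i$ is the indecomposable projective module at $i$.
\item[3.] Subcategories are full and closed under isomorphisms, finite direct sums and summands. We write $\ind\mathcal{C}$ for the set of isomorphism classes of indecomposable modules in $\mathcal{C}$.
\item[4.] $\fac M$ consists of the factor modules of finite direct sums of copies of $M$, and $M^\perp:=\{X\mid \Hom_A(M,X)=0\}$.
\item[5.] $\Lambda:=\Z^{Q_0}$ has standard basis $(\bm e_i)_{i\in Q_0}$, and $x_i$ is the $i$-th entry of $x\in\Lambda$.
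\end{itemize}

\section{Preliminary}
This section lists the standard results that we use.

\subsection{Support tilting pairs and maximal green sequences}
A {\bf support tilting pair} is a pair $(M,P)$ of basic modules with $n+1$ indecomposable summands in total, such that $P$ is projective, $\Ext^1_A(M,M)=0$ and $\Hom_A(P,M)=0$. Let $\ftors A$ be the poset of functorially finite torsion classes in $\mod A$.

\begin{theorem}[{\cite[Propositions~1.1 and 1.2, Theorem~2.7, Corollary~2.34]{AIR}}]\label{thm:air}\leavevmode
\begin{enumerate}[{\rm (1)}]
\item If $\Ext^1_A(M,M)=0$, then $(\fac M,M^\perp)$ is a torsion pair.
\item In a torsion pair $(\T,\F)$, the class $\T$ is functorially finite if and only if $\F$ is. In particular, both are functorially finite when $\ind\T$ or $\ind\F$ is finite.
\item The map $(M,P)\mapsto\fac M$ is a bijection from the isomorphism classes of support tilting pairs to $\ftors A$. Two pairs are adjacent in the Hasse quiver of $\ftors A$ if and only if they share exactly $n$ indecomposable summands.
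\end{enumerate}
\end{theorem}

By \cite[Section~6]{BDP} and \cite[Theorem~5.2]{DK}, the maximal green sequences for $Q$ of length $\ell$ correspond bijectively to the paths of length $\ell$ from $\mod A$ to $0$ in the Hasse quiver of $\ftors A$. As in \cite{KN}, we work with these paths and call them {\bf maximal green sequences}. By Theorem~\ref{thm:air}(2), the $K$-dual $D$ gives an order-reversing bijection $\T\mapsto D(\T^\perp)$ from $\ftors A$ to $\ftors A^{\rm op}$. Hence
\begin{equation}\label{eq:op}
\ell(Q)=\ell(Q^{\rm op}).
\end{equation}

\subsection{Roots}
The Euler form on $\Lambda$ is $\langle x,y\rangle:=\sum_i x_iy_i-\sum_{i\to j}x_iy_j$. It satisfies
\[
\langle\dimvec X,\dimvec Y\rangle=\dim_K\Hom_A(X,Y)-\dim_K\Ext_A^1(X,Y).
\]
Put $q(x):=\langle x,x\rangle$ and $(x,y):=\langle x,y\rangle+\langle y,x\rangle$. The form $q$ is positive semidefinite. Its zero set is $\Z\delta$ for a vector $\delta$ with positive entries, and $(\delta,-)=0$. A {\bf real root} is a vector $x\in\Lambda$ with $q(x)=1$.

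We label the vertices by $0,1,\dots,n$ so that $\delta_0=1$ and $1$ is the unique neighbor of $0$. Then $\delta_1=2$, and $Q':=Q\setminus\{0\}$ is of type $\mathbf{D}_n$ or $\mathbf{E}_n$. Its unique vertex of degree $3$ is $b$. The form $q$ is positive definite on $\Lambda':=\{x\in\Lambda\mid x_0=0\}$, and $\Phi:=\{\alpha\in\Lambda'\mid q(\alpha)=1\}$ is the root system of $Q'$, with base $\bm e_1,\dots,\bm e_n$. The real roots are the vectors
\[
\alpha+k\delta\qquad(\alpha\in\Phi,\ k\in\Z).
\]
Such a root is positive if and only if $k\ge1$, or $k=0$ and $\alpha\in\Phi^+$.

The vector $\sigma=\sum_{\alpha\in\Phi^+}\alpha$ is determined by the equations $(\sigma,\bm e_i)=2$ for $1\le i\le n$, and is listed in \cite[Plates~IV--VII]{B}. In type $\mathbf{D}_n$, its entries are $k(2n-1-k)$ for $k=1,\dots,n-2$ along the long arm, ending at $b$, and $n(n-1)/2$ at the two remaining vertices. In types $\mathbf{E}_6$, $\mathbf{E}_7$, $\mathbf{E}_8$, they are
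\[
\begin{smallmatrix}&&22&&\\16&30&42&30&16\end{smallmatrix}\ ,\qquad
\begin{smallmatrix}&&49&&&\\34&66&96&75&52&27\end{smallmatrix}\ ,\qquad
\begin{smallmatrix}&&136&&&&\\92&182&270&220&168&114&58\end{smallmatrix}\ .
\]
This gives the values of $\sigma_b$ in the Main Theorem, and shows that
\begin{equation}\label{eq:max}
\sigma_b=\max_{1\le i\le n}\sigma_i .
\end{equation}

\subsection{Indecomposable modules}
A {\bf cycle} is a sequence $X_0\to X_1\to\cdots\to X_m=X_0$ $(m\ge1)$ of nonzero non-isomorphisms between indecomposable modules.

\begin{theorem}[{see \cite{ASS,DR,R}}]\label{thm:tame}\leavevmode
\begin{enumerate}[{\rm (1)}]
\item The dimension vector of an indecomposable $A$-module is a positive real root or a positive multiple of $\delta$. Each positive real root is the dimension vector of exactly one indecomposable module.
\item An indecomposable $A$-module $X$ is preprojective if and only if $\langle\dimvec X,\delta\rangle>0$.
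\item Every module on a cycle in $\mod A$ is regular. The functor $\tau$ is right adjoint to $\tau^{-1}$, and restricts to an autoequivalence of the category of regular modules.
\item For a disjoint union of Dynkin quivers, every indecomposable representation is preprojective and there are no cycles. This applies to $Q\setminus\{i\}$ for every vertex $i$.
\end{enumerate}
\end{theorem}

\begin{proposition}[{\cite[Section~4]{HR1}}]\label{prop:HR}
If $M$ is basic and $\Ext^1_A(M,M)=0$, then its indecomposable summands can be numbered $M_1,M_2,\dots$ so that $\End_A(M_i)=K$ for all $i$ and $\Hom_A(M_i,M_j)=0$ for $i>j$.
\end{proposition}

\section{Key tools}
The two statements in this section concern only the lattice $\Lambda$ and its Euler form. They explain why $\sigma_b$ appears in the upper bound and in the lower bound, respectively.

\subsection{Real roots in a cone}
\begin{definition}
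A {\bf root basis} is a $\Z$-basis $\B=(\beta_0,\dots,\beta_n)$ of $\Lambda$ consisting of real roots. It is {\bf mixed} if $\delta$ has both a positive and a negative coordinate with respect to $\B$. We put $C(\B):=\sum_i\Z_{\ge0}\beta_i$ and denote by $r(\B)$ the number of real roots in $C(\B)$.
\end{definition}

\begin{proposition}\label{prop:cone}
Every mixed root basis $\B$ satisfies $r(\B)\le\#\Phi^++\sigma_b$.
\end{proposition}

\begin{proof}
If $\B$ is mixed, then each of the finitely many sets $\alpha+\Z\delta$ $(\alpha\in\Phi)$ meets $C(\B)$ in a finite set, so $r(\B)$ is finite. Moreover, $r(\B)$ depends only on the integers $(\beta_i,\beta_j)$, which lie in $[-2,2]$ since $q(\beta_i\pm\beta_j)\ge0$. Thus $r$ takes finitely many values on mixed root bases, and we may assume that $r(\B)$ is the largest of them. Write $\delta=\sum_i d_i\beta_i$.

\smallskip
\emph{Step 1: there is no pair with $(\beta_i,\beta_j)=1$.}
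Suppose there is one. Then $\beta_i-\beta_j$ is a real root, and replacing $\beta_i$ by $\beta_i-\beta_j$ gives a root basis $\B'$. The cone $C(\B')$ contains $C(\B)$ and the additional real root $\beta_i-\beta_j$. By maximality, $\B'$ is not mixed. Since
\[
d_i\beta_i+d_j\beta_j=d_i(\beta_i-\beta_j)+(d_i+d_j)\beta_j,
\]
the only change in the coordinates of $\delta$ is that $d_j$ becomes $d_i+d_j$. Therefore $d_j$ is nonzero, no other $d_k$ has the same sign as $d_j$, and $d_j(d_i+d_j)\le0$.

The same holds with $i$ and $j$ exchanged. So $d_i$ and $d_j$ are the only nonzero coordinates of $\delta$, and adding the two inequalities gives $(d_i+d_j)^2\le0$. Hence $\delta=d_i(\beta_i-\beta_j)$ and $q(\delta)=d_i^2\ne0$, which is absurd.

\smallskip
\emph{Step 2: two members of $\B$ differ by $\delta$.}
Write $\delta=u-v$ with $u:=\sum_{d_i>0}d_i\beta_i$. As $\B$ is mixed, $u$ is not a multiple of $\delta$, and so $0<(u,u)=(u,v)$. Hence $(\beta_i,\beta_j)>0$ for some $i,j$ with $d_i>0>d_j$. By Step~1 we have $(\beta_i,\beta_j)=2$, that is, $q(\beta_i-\beta_j)=0$. Thus $\beta_i-\beta_j\in\Z\delta$. Since this vector is primitive, it equals $\pm\delta$. We renumber $\B$ so that $i=0$.

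\smallskip
\emph{Step 3: counting.}
The projection $\Lambda\to\Lambda'$, $x\mapsto\bar x:=x-x_0\delta$, preserves $q$, and $\bar\beta_0=\bar\beta_j$. So the roots $\bar\beta_1,\dots,\bar\beta_n$ form a $\Z$-basis of $\Lambda'$. Their pairwise products are not $2$, because $q$ is positive definite on $\Lambda'$. By Step~1 these products are therefore at most $0$.

Let $\alpha\in\Phi$, and write $\alpha=u'-v'$, where $u'$ and $v'$ are nonnegative combinations of disjoint subsets of $\{\bar\beta_1,\dots,\bar\beta_n\}$. Then
\[
1=q(u')+q(v')-(u',v')\ge q(u')+q(v'),
\]
so $u'=0$ or $v'=0$. This shows that $\bar\beta_1,\dots,\bar\beta_n$ is a base of the root system $\Phi$.

A vector $\sum_{k=0}^n a_k\beta_k\in C(\B)$ is a real root if and only if its projection $a_0\bar\beta_j+\sum_{k=1}^n a_k\bar\beta_k$ is a root, necessarily positive for this base. A positive root with $\bar\beta_j$-coordinate $m$ arises from exactly $m+1$ vectors of $C(\B)$, one for each solution of $a_0+a_j=m$ in nonnegative integers. All bases of $\Phi$ are conjugate under the Weyl group, so summing over the positive roots gives $r(\B)=\#\Phi^++\sigma_k$ for some vertex $k$ of $Q'$. We conclude by \eqref{eq:max}.
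\end{proof}

\subsection{The highest root and the branch vertex}
Put $\theta:=\delta-\bm e_0\in\Phi^+$; this is the highest root of $\Phi$. We have $\theta_1=2$ and
\begin{equation}\label{eq:theta}
(\theta,y)=-(\bm e_0,y)=y_1\qquad(y\in\Lambda').
\end{equation}

\begin{lemma}\label{lem:branch}
We have $\sum_{\alpha\in\Phi}|\langle\theta,\alpha\rangle|=2\sigma_b$.
\end{lemma}

\begin{proof}
Let $p_j,\iota_j\in\Lambda'$ be the dimension vectors of the indecomposable projective and injective $KQ'$-modules at $j$, so that $\langle p_j,y\rangle=y_j=\langle y,\iota_j\rangle$ for $y\in\Lambda'$. Let $c$ be the Coxeter transformation of $Q'$, given by $cp_j=-\iota_j$. Then $\langle x,cy\rangle=-\langle y,x\rangle$ on $\Lambda'$. Hence $c$ preserves the Euler form and permutes $\Phi$. Every indecomposable $KQ'$-module is preprojective, so $\theta=c^{-s}p_j$ for some $s\ge0$ and some vertex $j$ of $Q'$. It follows that
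\[
\sum_{\alpha\in\Phi}|\langle\theta,\alpha\rangle|=\sum_{\alpha\in\Phi}|\langle p_j,c^s\alpha\rangle|=\sum_{\alpha\in\Phi}|\alpha_j|=2\sigma_j .
\]

To see that $j=b$, we compute $(\theta,c\theta)=(p_j,cp_j)$ in two ways. Since $Q'$ is a tree, $p_j$ and $\iota_j$ have entries $0$ and $1$, and their supports meet only in $j$. Also, the arrows from the support of $\iota_j$ to that of $p_j$ are exactly the arrows incident to $j$. Thus $\langle p_j,\iota_j\rangle=1$ and $\langle\iota_j,p_j\rangle=1-\deg j$, where the degree is taken in $Q'$. This gives
\[
(p_j,cp_j)=\deg j-2 .
\]
On the other hand, two applications of \eqref{eq:theta} give
\[
(\theta,c\theta)=\langle p_1,c\theta\rangle=-\langle\theta,p_1\rangle=\langle p_1,\theta\rangle-(\theta,p_1)=\theta_1-(p_1)_1=1 .
\]
Hence $\deg j=3$, that is, $j=b$.
\end{proof}

\section{A proof of the inequality $\ell(Q)\le\#\Phi^++\sigma_b$}\label{sec:upper}

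For a support tilting pair $T=(M,P)$, let $t_0,\dots,t_n\in\Lambda$ be the dimension vectors of the indecomposable summands of $M$, followed by the negatives of the dimension vectors of the indecomposable summands of $P$. We order the summands of $M$, and those of $P$, as in Proposition~\ref{prop:HR}.

\begin{lemma}\label{lem:dual}
In this setting, the following statements hold.
\begin{enumerate}[{\rm (1)}]
\item There is a root basis $\B_T$ in which every $x\in\Lambda$ has coordinates $\langle t_0,x\rangle,\dots,\langle t_n,x\rangle$.
\item If $\B_T$ is mixed, then $\#\ind(\fac M)+\#\ind(M^\perp)\le r(\B_T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). By the choice of the order and by $\Hom_A(P,M)=0$, the integer matrix $G:=(\langle t_i,t_j\rangle)_{i,j}$ is upper unitriangular. Put $\beta_j:=\sum_k(G^{-1})_{kj}\,t_k\in\Lambda$. The homomorphism $\Lambda\to\Z^{n+1}$, $x\mapsto(\langle t_i,x\rangle)_i$, sends $\beta_0,\dots,\beta_n$ to the standard basis. It is therefore surjective, and hence bijective. Finally,
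\[
q(\beta_j)=\sum_k(G^{-1})_{kj}\langle t_k,\beta_j\rangle=(G^{-1})_{jj}=1 .
\]
So $\B_T:=(\beta_0,\dots,\beta_n)$ has the required properties.

(2). Let $X\in\fac M$. Then $\Hom_A(P,X)=0$, and $\Ext^1_A(M,X)=0$ because $A$ is hereditary. So $\langle t_i,\dimvec X\rangle\ge0$ for all $i$. For $Y\in M^\perp$ we have $\Hom_A(M,Y)=0=\Ext^1_A(P,Y)$, so $\langle t_i,\dimvec Y\rangle\le0$ for all $i$. Thus $\dimvec X$ and $-\dimvec Y$ lie in $C(\B_T)$.

As $\B_T$ is mixed, this cone contains no nonzero multiple of $\delta$. By Theorem~\ref{thm:tame}(1), the map $X\mapsto\dimvec X$ embeds $\ind(\fac M)$ into the positive real roots in $C(\B_T)$, and $Y\mapsto-\dimvec Y$ embeds $\ind(M^\perp)$ into the negative ones.
\end{proof}

\begin{proposition}\label{prop:upper}
Every maximal green sequence for $Q$ has length at most $\#\Phi^++\sigma_b$.
\end{proposition}

\begin{proof}
Let $(A,0)=T_0\to T_1\to\cdots\to T_\ell=(0,A)$ be the support tilting pairs along the sequence. By Lemma~\ref{lem:dual}(1), the coordinates of $\delta$ are all positive in $\B_{T_0}$ and all negative in $\B_{T_\ell}$. Let $k\ge1$ be the first index such that $\delta$ has a negative coordinate in $\B_{T_k}$. The pairs $T_{k-1}$ and $T_k$ share $n$ of their vectors $t_i$, so the corresponding $n$ coordinates of $\delta$ in $\B_{T_k}$ are nonnegative. They are not all zero, since $\delta$ is not a multiple of a real root. Hence $\B_{T_k}$ is mixed.

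Write $T_k=(M,P)$. Along each arrow the torsion class loses at least one indecomposable module, and the torsion-free class gains at least one. Therefore $k\le\#\ind(M^\perp)$ and $\ell-k\le\#\ind(\fac M)$. Lemma~\ref{lem:dual}(2) and Proposition~\ref{prop:cone} now give
\[
\ell\le r(\B_{T_k})\le\#\Phi^++\sigma_b .\qedhere
\]
\end{proof}

\section{Construction of a maximal green sequence of length $\#\Phi^++\sigma_b$}\label{sec:lower}

\subsection{From a torsion pair to a maximal green sequence}
\begin{lemma}\label{lem:chain}
Let $(\T,\F)$ be a torsion pair in $\mod A$ such that $\ind\T$ and $\ind\F$ are finite and neither $\T$ nor $\F$ contains a cycle. Then there is a maximal green sequence of length $\#\ind\T+\#\ind\F$.
\end{lemma}

\begin{proof}
As there are no cycles, we can write $\ind\T=\{X_1,\dots,X_s\}$ and $\ind\F=\{Y_1,\dots,Y_t\}$ with $\Hom_A(X_j,X_i)=0$ and $\Hom_A(Y_j,Y_i)=0$ whenever $i<j$. Then
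\[
\T_k:=\add\{X_{k+1},\dots,X_s\}=\{X\in\T\mid\Hom_A(X,X_1\oplus\cdots\oplus X_k)=0\}\qquad(0\le k\le s)
\]
is a torsion class, and
\[
\F_k:=\add\{Y_1,\dots,Y_k\}=\{Y\in\F\mid\Hom_A(Y_{k+1}\oplus\cdots\oplus Y_t,Y)=0\}\qquad(0\le k\le t)
\]
is a torsion-free class. Let ${}^\perp\F_k$ be the torsion class corresponding to $\F_k$. We obtain a chain
\[
\mod A={}^\perp\F_0\supsetneq\cdots\supsetneq{}^\perp\F_t=\T=\T_0\supsetneq\cdots\supsetneq\T_s=0,
\]
which lies in $\ftors A$ by Theorem~\ref{thm:air}(2). At each step, either the torsion class or the torsion-free class changes by a single indecomposable module. So no torsion class can be inserted, and the chain is a path of length $s+t$ in the Hasse quiver.
\end{proof}

\subsection{The torsion pair generated by the highest root}
In this subsection we assume that the vertex $0$ is a source. Then $\langle\bm e_0,\delta\rangle=\delta_0-\delta_1=-1$, and so
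\begin{equation}\label{eq:defect}
\langle\theta,\delta\rangle=1 .
\end{equation}
Let $H$ be the indecomposable module with dimension vector $\theta$. It is preprojective by Theorem~\ref{thm:tame}(2), so it lies on no cycle.

Suppose that $X$ and $Y$ are indecomposable, and that $\Hom_A(X,Y)$ and $\Ext^1_A(X,Y)\simeq D\Hom_A(Y,\tau X)$ are both nonzero. Then nonzero maps $X\to Y\to\tau X$, followed by irreducible maps $\tau X\to E\to X$, yield a cycle through $X$ and $Y$. Consequently:
\begin{equation}\label{eq:either}
\text{if $X$ or $Y$ is $H$, then $\Hom_A(X,Y)=0$ or $\Ext^1_A(X,Y)=0$.}
\end{equation}
In particular $\Ext^1_A(H,H)=0$, and we have a torsion pair
\[
(\T,\F):=(\fac H,H^\perp).
\]
We regard $KQ'$-modules as $A$-modules vanishing at $0$. Since $\theta_0=0$, we have $\T\subset\mod KQ'$.

\begin{proposition}\label{prop:pair}
This torsion pair has the following properties.
\begin{enumerate}[{\rm (1)}]
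\item An indecomposable $A$-module $X$ lies in $\F$ if and only if $\langle\theta,\dimvec X\rangle\le0$.
\item Every indecomposable $KQ'$-module lies in $\T$ or in $\F$.
\item $\#\ind\T+\#\ind\F=\#\Phi^++\sigma_b$.
\item Neither $\T$ nor $\F$ contains a cycle.
\end{enumerate}
\end{proposition}

\begin{proof}
(1). If $\Hom_A(H,X)=0$, then $\langle\theta,\dimvec X\rangle\le0$. Otherwise $\Ext^1_A(H,X)=0$ by \eqref{eq:either}, and $\langle\theta,\dimvec X\rangle>0$.

(2). Let $X$ be an indecomposable $KQ'$-module, and take the exact sequence $0\to X'\to X\to X''\to0$ with $X'\in\T$ and $X''\in\F$. Let $Y$ be an indecomposable summand of $X''$, and put $y:=\dimvec Y\in\Lambda'$. By \eqref{eq:theta} and (1),
\[
\langle y,\theta\rangle=y_1-\langle\theta,y\rangle\ge0 .
\]
So $\Ext^1_A(Y,H)=0$ by \eqref{eq:either}. As $A$ is hereditary and $X'\in\fac H$, it follows that $\Ext^1_A(X'',X')=0$. The sequence splits, and hence $X=X'$ or $X=X''$.

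(3). By (2), the indecomposable $KQ'$-modules contribute exactly $\#\Phi^+$ to the sum. It remains to count the indecomposable modules in $\F$ that do not vanish at $0$. By (1) and \eqref{eq:defect}, none of their dimension vectors is a multiple of $\delta$. For the same reason, they correspond bijectively to the real roots $\alpha+k\delta$ with $\alpha\in\Phi$ and $1\le k\le-\langle\theta,\alpha\rangle$. Since $\Phi=-\Phi$, Lemma~\ref{lem:branch} shows that their number is
\[
\sum_{\alpha\in\Phi}\max\{0,-\langle\theta,\alpha\rangle\}=\frac12\sum_{\alpha\in\Phi}|\langle\theta,\alpha\rangle|=\sigma_b .
\]

(4). There is no cycle in $\T\subset\mod KQ'$ by Theorem~\ref{thm:tame}(4). Suppose that $\F$ contains a cycle, and write $H=\tau^{-m}P_i$. By Theorem~\ref{thm:tame}(3), each module $X$ on the cycle is regular and satisfies
\[
\Hom_A(P_i,\tau^mX)\simeq\Hom_A(H,X)=0 .
\]
Applying $\tau^m$ thus gives a cycle of representations of $Q\setminus\{i\}$, contrary to Theorem~\ref{thm:tame}(4).
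\end{proof}

\begin{example}
Let $Q$ be of type $\tD_4$, with arrows from $0,2,3,4$ to $1$. Then $\theta=(0,2,1,1,1)$ and $\langle\theta,x\rangle=x_2+x_3+x_4-x_1$. On the twelve positive roots of $\mathbf{D}_4$, this function takes the values $-1$, $0$, $1$, $2$ with multiplicities $1$, $3$, $7$, $1$. So $\T$ has $8$ indecomposable modules and $\F$ has $4+10=14$, giving a maximal green sequence of length $22$.
\end{example}

\subsection{A proof of Main Theorem}
The vertex $0$ has only one neighbor, so it is a source of $Q$ or of $Q^{\rm op}$. By \eqref{eq:op}, we may assume that it is a source of $Q$. Lemma~\ref{lem:chain} and Proposition~\ref{prop:pair} then provide a maximal green sequence of length $\#\Phi^++\sigma_b$, and by Proposition~\ref{prop:upper} there is no longer one. Therefore
\[
\ell(Q)=\#\Phi^++\sigma_b .
\]
The right-hand side depends only on the underlying graph of $Q$, which proves (1). Inserting the values of $\#\Phi^+$ and $\sigma_b$ proves (2).\qed

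\end{document}
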